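\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Sb}{\overline{\mathcal{S}}}

\title[Generic amenability of free group actions]{Generic amenability of free group actions on stably finite simple \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L35}
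\keywords{Amenable actions; tracial amenability; classifiable \Cs-algebras; amalgamated free products}

\begin{document}

\begin{abstract}
Let a non-abelian free group act on a unital separable simple nuclear $\Zs$-stable \Cs-algebra with traces.
We show that a generic approximately inner perturbation of the action is amenable if and only if the induced action on the trace simplex is amenable.
This determines which unital stably finite classifiable \Cs-algebras carry an amenable action of a free group, and which actions on the Elliott invariant have amenable lifts.
As an application, we write every unital Kirchberg algebra in the UCT class as a full amalgamated free product of unital simple stably finite \Cs-algebras.
This answers a question of Suzuki within the UCT class.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:intro}
Recall that an action of a discrete group on a nuclear \Cs-algebra is amenable exactly when its reduced crossed product is nuclear \cite{AD}.
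A basic problem is to decide which simple \Cs-algebras admit an amenable action of a given non-amenable group.
For a unital algebra $A$ with traces there is an evident obstruction: the induced action on the trace simplex $T(A)$ has to be amenable.
This rules out, for instance, every algebra with finitely many extreme traces.
The question is whether anything else stands in the way.

The first amenable actions of non-amenable groups on simple \Cs-algebras were found by Suzuki \cite{Suzeq}.
Many more followed, on purely infinite algebras \cite{OS} and on non-unital stably finite ones \cite{Suzsf}.
The unital stably finite case resisted.
Gardella, Geffen, Kranz, Naryshkin, and Vaccaro \cite{GGKNV} introduced tracial amenability and proved that it is equivalent to amenability of the action on $T(A)$.
They constructed tracially amenable actions of free groups on unital classifiable \Cs-algebras, and left open whether these actions are amenable.
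Their Problem D, which asks for a single amenable example, was solved recently by Suzuki \cite{SuzAF}.
He obtained an amenable action of a free group on a simple AF-algebra from a generic subshift in a space studied by Frisch, Seward, and Zucker \cite{FSZ}.
There the algebra is an output of the construction, and neither its K-theory nor its traces are prescribed.
On the uniqueness side, Gardella \cite{Gar} has classified strongly outer amenable actions of groups with the Haagerup property on unital stably finite classifiable algebras.
It remained to find out on which algebras amenable actions exist.

In this paper we solve this problem for free groups.
Let $A$ be any unital separable simple nuclear $\Zs$-stable \Cs-algebra with traces.
We prove that every tracially amenable action of a free group on $A$ is a limit of amenable actions, obtained by composing the generators with approximately inner automorphisms.
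In fact a generic perturbation of this kind is amenable (Theorem \ref{Thm:main}).
The UCT is not needed.

The method is that of Suzuki's theorem on minimal skew products \cite{Suzskew}, which develops an argument of Glasner and Weiss \cite{GW}.
There one applies the Baire category theorem in the closure of the perturbations of a product action by coboundaries.
For the density step, amenability of the base provides an almost invariant function, and this function is composed with a path that sweeps out the whole fiber.
We work in the closure of the inner perturbations of an action, with the trace simplex in the role of the base.
Amenability of the base now provides central sequences which witness amenability up to an error that is small in trace.
With an almost invariant function, we deform them along a path which runs through all directions at the boundary of the group.
The deformed elements have full spectrum over every trace.
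This is precisely the situation in which a uniqueness theorem of Bosa, Brown, Sato, Tikuisis, White, and Winter \cite{BBSTWW} removes errors that are small in trace, at the cost of an almost central unitary.
Slow interpolation of measures on the boundary is also used in \cite{SuzAF}, where it serves to glue configurations of a subshift.

In Section \ref{Sec:class}, we combine this with the classification theorem.
An action of a free group on the Elliott invariant lifts to an amenable action if and only if it is amenable on the traces (Theorem \ref{Thm:lift}).
We also observe that it always has a non-amenable lift as well (Proposition \ref{Prop:non}).
Thus tracial amenability does not imply amenability, but it does so generically.

In Section \ref{Sec:amal}, we turn to Kirchberg algebras.
Suzuki deduced from his example that some Kirchberg algebra is a full amalgamated free product of unital simple stably finite \Cs-algebras, and asked which unital Kirchberg algebras have such a decomposition \cite{SuzAF}.
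We show that all those in the UCT class do (Theorem \ref{Thm:amal}).
We do not treat groups other than free groups, nor this last question outside the UCT class.

\subsection*{Spaces of actions}
Throughout, $\Gamma$ is a free group with a fixed basis $\mathcal{B}$, where $2\leq |\mathcal{B}|\leq \aleph_0$.
Let $A$ be a unital separable \Cs-algebra.
The group $\Aut(A)$ is Polish in the point-norm topology, and the closure $\overline{\rm Inn}(A)$ of the inner automorphisms is a normal subgroup.
We identify the set of actions of $\Gamma$ on $A$ with the Polish space $\Aut(A)^{\mathcal{B}}$.
For an action $\alpha$, put
$$\mathcal{S}(\alpha):=\{\beta : \beta_s=\Ad(u_s)\circ\alpha_s \text{ for some unitaries } u_s\in A,\ s\in\mathcal{B}\}.$$
Its closure $\Sb(\alpha)$ consists of the actions $\beta$ with $\beta_s\circ\alpha_s^{-1}\in\overline{\rm Inn}(A)$ for all $s\in\mathcal{B}$.
Every $\beta\in\Sb(\alpha)$ satisfies $\Sb(\beta)=\Sb(\alpha)$, and induces the same action as $\alpha$ on K-theory and on traces.

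For finitely supported functions $\xi,\eta\colon\Gamma\to A$, we write
$$\langle\xi,\eta\rangle:=\sum_{h\in\Gamma}\xi(h)^\ast\eta(h),\qquad \|\xi\|:=\|\langle\xi,\xi\rangle\|^{1/2},\qquad (\tilde\alpha_g\xi)(h):=\alpha_g(\xi(g^{-1}h)).$$
The action $\alpha$ is \emph{amenable} if, for all finite sets $E\subset\Gamma$, $\mathcal{F}\subset A$ and all $\epsilon>0$, there is such a function $\xi$ with
\begin{equation}\label{eq:qap}
\|\langle\xi,\tilde\alpha_g\xi\rangle-1\|<\epsilon\quad(g\in E\cup\{1\}),\qquad \|a\xi-\xi a\|<\epsilon\quad(a\in\mathcal{F}).
\end{equation}
This is the quasi-central approximation property of \cite{BEW}.
It agrees with the original definition of \cite{AD} by Theorem 3.2 of \cite{OS}.
For amenable actions on compact spaces we refer to \cite{BO}.

\subsection*{Notation}
\begin{itemize}
\item $\Zs$ is the Jiang--Su algebra \cite{JS}, $\tau_\Zs$ is its unique tracial state, and $\mathbb{K}$ is the algebra of compact operators on $\ell^2(\mathbb{N})$.
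\item We fix a free ultrafilter $\omega$ on $\mathbb{N}$.
The norm ultrapower of $A$ is $A_\omega$, and $F(A):=A_\omega\cap A'$.
An action on $A$ induces one on $F(A)$, which we denote by the same letter.
\item When $T(A)\neq\emptyset$, the ideal $J(A)$ of $F(A)$ consists of the elements represented by sequences $(a_n)_n$ with $\lim_{n\to\omega}\sup_{\tau\in T(A)}\tau(a_n^\ast a_n)=0$.
\item A positive element $b$ of norm one in a unital \Cs-algebra is \emph{totally full} if $g(b)$ is full for every nonzero positive $g\in C_0((0,1])$.
\item The letter $S_+$ stands for a finite subset of $\mathcal{B}$ with at least two elements.
We put $S:=S_+\cup S_+^{-1}$ and write $\Gamma_S$ for the subgroup it generates.
The boundary $\partial\Gamma_S$ is the space of infinite reduced words in $S$, and $[s]$ is the clopen set of words starting with $s\in S$.
\end{itemize}

\section{Construction of amenable actions}\label{Sec:main}
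This section is devoted to the following theorem.
The scheme of its proof is modeled on Theorem 2.1 of \cite{Suzskew}.

\begin{Thm}\label{Thm:main}
Let $A$ be a unital separable simple nuclear $\Zs$-stable \Cs-algebra with $T(A)\neq\emptyset$, and let $\alpha\colon\Gamma\curvearrowright A$ be an action.
Then the following are equivalent.
\begin{enumerate}
\item The induced action $\Gamma\curvearrowright T(A)$ is amenable.
\item The set $\Sb(\alpha)$ contains an amenable action.
\item The set $\{\beta\in\Sb(\alpha):\beta\text{ is amenable}\}$ is a dense $G_\delta$ subset of $\Sb(\alpha)$.
\end{enumerate}
\end{Thm}

We first record the two known results on which the proof rests.
The first is part of Theorem 2.5 of \cite{GGKNV}.
It is stated there for the commutant of $A$ in the uniform tracial ultrapower.
That commutant is $F(A)/J(A)$ by Propositions 4.5 and 4.6 of \cite{KR}.

\begin{Thm}[\cite{GGKNV}]\label{Thm:tracial}
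Let a countable exact group $G$ act on a unital separable \Cs-algebra $A$ with $T(A)\neq\emptyset$.
\begin{enumerate}
\item If $G\curvearrowright A$ is amenable, then so is $G\curvearrowright T(A)$.
\item If $G\curvearrowright T(A)$ is amenable, then every unital separable $G$-\Cs-algebra has an equivariant unital completely positive map into $F(A)/J(A)$.
\end{enumerate}
\end{Thm}

\begin{Thm}[\cite{BBSTWW}, \cite{CETWW}]\label{Thm:unique}
Let $A$ be as in Theorem \ref{Thm:main}.
\begin{enumerate}
\item Every tracial state on $F(A)$ vanishes on $J(A)$, and $F(A)$ has strict comparison of positive elements by traces.
\item Let $b,b'\in F(A)$ be totally full.
If $\rho(b^k)=\rho(b'^k)$ for all $\rho\in T(F(A))$ and all $k\geq1$, then $b$ and $b'$ are unitarily equivalent in $F(A)$.
\end{enumerate}
\end{Thm}

Statement (1) is Lemma 4.7 of \cite{CETWW} for the inclusion $A\subset A_\omega$.
Its hypothesis of complemented partitions of unity holds for nuclear $\Zs$-stable algebras by Theorem I of that paper.
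Given (1), statement (2) is Theorem 5.1 of \cite{BBSTWW} for the same inclusion.

For free groups, amenability can be witnessed by finitely many positive elements subject to linear relations.

\begin{Def}
Let $\beta$ be an action of $\Gamma_S$ on a unital \Cs-algebra.
An \emph{$S$-flow} is a family $(e_s)_{s\in S}$ of positive elements with
$$\sum_{s\in S}e_s=1,\qquad e_s+\beta_s(e_{s^{-1}})=1\quad(s\in S_+).$$
\end{Def}

Applying $\beta_s^{-1}$ shows that the second relation then holds for all $s\in S$.
The basic example is the family $(1_{[s]})_{s\in S}$ in $C(\partial\Gamma_S)$, because $s[s^{-1}]$ is the complement of $[s]$.
The next lemma is the usual proof that the boundary action is amenable, written for an arbitrary flow.

\begin{Lem}\label{Lem:flow}
Let $\beta$ be an action of $\Gamma$ on a unital separable \Cs-algebra $A$.
If $F(A)$ contains an $S$-flow for every $S$, then $\beta$ is amenable.
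\end{Lem}
\begin{proof}
Let $(e_s)_{s\in S}$ be an $S$-flow in $F(A)$.
For a reduced word $w=s_1\cdots s_n\in\Gamma_S$ with $n\geq1$, put $e_w:=\beta_{s_1\cdots s_{n-1}}(e_{s_n})$.
Then
$$\sum_{t\in S\setminus\{s_n^{-1}\}}e_{wt}=\beta_w(1-e_{s_n^{-1}})=\beta_{s_1\cdots s_{n-1}}\bigl(1-\beta_{s_n}(e_{s_n^{-1}})\bigr)=e_w.$$
Hence $\sum_{|w|=n}e_w=1$ for every $n\geq1$.
If $s\in S$ and $w\notin\{1,s\}$, then $w$ and $s^{-1}w$ end with the same letter, and therefore $\beta_s(e_{s^{-1}w})=e_w$.

For $N\geq3$, define $\xi\colon\Gamma\to F(A)$ by $\xi(w):=(e_w/N)^{1/2}$ for $w\in\Gamma_S$ with $1\leq|w|\leq N$, and by $\xi(w):=0$ elsewhere.
Then $\langle\xi,\xi\rangle=1$.
For $s\in S$, the element $\langle\xi,\tilde\beta_s\xi\rangle$ is the sum of $e_w/N$ over those $w$ for which both $|w|$ and $|s^{-1}w|$ lie in $[1,N]$.
These include all $w$ with $2\leq|w|\leq N-1$, so
$$\langle\xi,\tilde\beta_s\xi\rangle\geq1-2/N.$$
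It follows that $\|\xi-\tilde\beta_g\xi\|\leq2|g|/\sqrt N$ for $g\in\Gamma_S$.

Now let $E,\mathcal{F},\epsilon$ be given.
Choose $S$ with $E\subset\Gamma_S$ and take $N$ large.
Represent the finitely many nonzero values of $\xi$ by bounded sequences in $A$.
For $\omega$-almost every index, the resulting function $\Gamma\to A$ satisfies (\ref{eq:qap}).
\end{proof}

A flow cannot coexist with an invariant trace.
It can, however, be approximated in $\Zs$ after multiplication by an almost invariant element $\theta$.
The slowly decaying cut-off below is the device familiar from Berg's technique \cite{Berg} and from the quasidiagonality of cones \cite{Voi}.
The extra condition (4) is obtained, as in \cite{Suzskew}, by running along a path.

\begin{Lem}\label{Lem:model}
For every $S$ and $\epsilon>0$, there are positive contractions $\theta$, $f_s$ $(s\in S)$ and unitaries $v_s$ $(s\in S_+)$ in $\Zs$ with the following properties.
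\begin{enumerate}
\item $\sum_{s\in S}f_s=\theta$.
\item $\|v_s\theta v_s^\ast-\theta\|<\epsilon$ for $s\in S_+$.
\item $\|v_sf_{s^{-1}}v_s^\ast+f_s-\theta\|<\epsilon$ for $s\in S_+$.
\item The spectrum of $t(1-\theta)+f_s$ is $[0,1]$ for all $t\in[0,1]$ and $s\in S$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix an integer $N>1/\epsilon$.
Let $\Omega$ be the ball of radius $N$ in $\Gamma_S$, and put $n:=|\Omega|$.
We identify $M_n$ with the operators on $\ell^2(\Omega)$, and functions on $\Omega$ with diagonal matrices.
For $s\in S_+$, extend the bijection $g\mapsto sg$ from $\Omega\cap s^{-1}\Omega$ onto $s\Omega\cap\Omega$ to a permutation $\sigma_s$ of $\Omega$.
Let $V_s$ be the unitary with $V_s\delta_g=\delta_{\sigma_s(g)}$.
Note that if $\sigma_s(g)\neq sg$, then $|g|=|\sigma_s(g)|=N$.

For $g\in\Omega$, $s\in S$, and $\nu\in\Prob(\partial\Gamma_S)$, put
$$\kappa(g):=1-|g|/N,\qquad p^\nu_s(g):=\nu(g^{-1}[s]).$$
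Then $\sum_{s}p_s^\nu=1$, and $p^\nu_s(sg)+p^\nu_{s^{-1}}(g)=1$ whenever $g,sg\in\Omega$.
We claim that, for $s\in S_+$,
\begin{equation}\label{eq:matrix}
\|V_s\kappa V_s^\ast-\kappa\|\leq\frac1N,\qquad \|V_s\kappa p^\nu_{s^{-1}}V_s^\ast+\kappa p^\nu_s-\kappa\|\leq\frac1N.
\end{equation}
Both matrices are diagonal, and we look at their entries at $\sigma_s(g)$.
If $\sigma_s(g)=sg$, these entries are $\kappa(g)-\kappa(sg)$ and $(\kappa(g)-\kappa(sg))p^\nu_{s^{-1}}(g)$.
Otherwise $\kappa(g)=\kappa(\sigma_s(g))=0$, and both entries vanish.
This proves (\ref{eq:matrix}).

Next consider the algebra
$$P:=\{f\in C([0,3],M_n):f(0)\in\mathbb{C}1\}.$$
Let $h\colon[0,3]\to[0,1]$ be continuous, with $h=0$ on $[0,1]$ and $h=1$ on $[2,3]$.
Choose a continuous path $(\nu_r)_{r\in[0,3]}$ in $\Prob(\partial\Gamma_S)$ whose restriction to $[2,3]$ visits the point mass at $sss\cdots$ for every $s\in S$.
Since the unitary group of $M_n$ is path connected, there are unitaries $v_s\in P$ with $v_s(0)=1$ and $v_s(r)=V_s$ for $r\geq1$.
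Define elements of $P$ by
$$\theta(r):=h(r)\kappa,\qquad f_s(r):=h(r)\kappa p_s^{\nu_r}.$$
Condition (1) is clear.
Conditions (2) and (3) hold trivially over $[0,1]$, and follow from (\ref{eq:matrix}) over $[1,3]$.

For (4), note that $t(1-\theta)+f_s$ is a positive contraction, because $0\leq f_s\leq\theta\leq1$.
Its values are diagonal matrices.
For $r\in[2,3]$, its entry at the identity element of $\Gamma_S$ is $\nu_r([s])$.
This is a continuous function of $r$ taking the values $0$ and $1$.
Hence the spectrum is all of $[0,1]$.

Finally, $f\mapsto f\otimes1_{n+1}$ embeds $P$ unitally into the dimension drop algebra $Z_{n,n+1}$, which embeds unitally into $\Zs$ (see \cite{JS} and Proposition 3.3 of \cite{RW}).
All four conditions are preserved by unital embeddings.
\end{proof}

Condition (4) allows us to convert an equality modulo $J(A)$ into a unitary equivalence.

\begin{Lem}\label{Lem:conj}
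Let $A$ be as in Theorem \ref{Thm:main}.
Let $0\leq f\leq\theta\leq1$ be elements of $\Zs$ such that $t(1-\theta)+f$ has spectrum $[0,1]$ for every $t\in[0,1]$.
For $i=1,2$, let $\varphi_i\colon\Zs\to F(A)$ be a unital $\ast$-homomorphism, and let $y_i\in F(A)$ be a positive contraction commuting with $\varphi_i(\Zs)$.
If $y_1-y_2\in J(A)$, then the two elements
$$b_i:=y_i\varphi_i(1-\theta)+\varphi_i(f)\qquad(i=1,2)$$
are unitarily equivalent in $F(A)$.
\end{Lem}
\begin{proof}
There is a unital $\ast$-homomorphism $\Phi_i\colon C([0,1])\otimes\Zs\to F(A)$ with $\Phi_i(g\otimes z)=g(y_i)\varphi_i(z)$.
We have $b_i=\Phi_i(b)$, where $b(t):=t(1-\theta)+f$.
Let $g\in C_0((0,1])$ be positive and nonzero.
By assumption $g(b(t))\neq0$ for every $t$.
As $\Zs$ is simple, $g(b)$ is full in $C([0,1])\otimes\Zs$, and so $g(b_i)$ is full in $F(A)$.
Thus $b_i$ has norm one and is totally full.

Let $\rho\in T(F(A))$.
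For $j\geq0$, the functional $z\mapsto\rho(y_i^j\varphi_i(z))$ is a positive trace on $\Zs$.
It is therefore equal to $\rho(y_i^j)\tau_\Zs$.
For $k\geq1$, expand $b(t)^k=\sum_{j=0}^kt^jz_j$ with $z_j\in\Zs$.
Then
$$\rho(b_i^k)=\sum_{j=0}^k\rho(y_i^j)\tau_\Zs(z_j).$$
Since $y_1^j-y_2^j\in J(A)$, the right side does not depend on $i$, by Theorem \ref{Thm:unique} (1).
Now Theorem \ref{Thm:unique} (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Clearly (3) implies (2).
All members of $\Sb(\alpha)$ act on $T(A)$ in the same way, so (2) implies (1) by Theorem \ref{Thm:tracial} (1).
Assume (1).

For fixed $E,\mathcal{F},\epsilon$, the existence of a function satisfying (\ref{eq:qap}) is an open condition on the action.
Countably many such conditions characterize amenability.
So the amenable actions form a $G_\delta$ set, and it remains to prove density.

For $S$, a finite set $\mathcal{F}\subset A$, and $\epsilon>0$, let $\mathcal{E}(S,\mathcal{F},\epsilon)$ be the set of $\beta\in\Sb(\alpha)$ for which there are positive contractions $(e_s)_{s\in S}$ in $A$ with
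\begin{gather*}
\|e_sa-ae_s\|<\epsilon\quad(s\in S,\ a\in\mathcal{F}),\qquad \Bigl\|\sum_{s\in S}e_s-1\Bigr\|<\epsilon,\\
\|e_s+\beta_s(e_{s^{-1}})-1\|<\epsilon\quad(s\in S_+).
\end{gather*}
This set is open in $\Sb(\alpha)$.
Let $(\mathcal{F}_k)_k$ be an increasing sequence of finite sets with dense union in $A$.
If $\beta$ belongs to $\mathcal{E}(S,\mathcal{F}_k,1/k)$ for all $S$ and $k$, then $F(A)$ contains an $S$-flow for $\beta$ for every $S$.
By Lemma \ref{Lem:flow}, such a $\beta$ is amenable.
By the Baire category theorem, it thus suffices to show that each $\mathcal{E}(S,\mathcal{F},\epsilon)$ is dense in $\Sb(\alpha)$.
Replacing $\alpha$ by another member of $\Sb(\alpha)$ changes neither $\Sb(\alpha)$ nor hypothesis (1).
Hence we only need to show that $\alpha$ lies in the closure of $\mathcal{E}(S,\mathcal{F},\epsilon)$.

The group $\Gamma_S$ is exact and acts amenably on $T(A)$.
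Applying Theorem \ref{Thm:tracial} (2) to $C(\partial\Gamma_S)$, we obtain an $S$-flow $(\bar x_s)_{s\in S}$ for $\alpha$ in $F(A)/J(A)$.
We lift it to positive elements $x_s\in F(A)$ with $\sum_sx_s=1$.
(Take any positive lifts $x'_s$, put $c:=\max\{\sum_sx'_s,1\}^{-1/2}$ and $x_s:=cx'_sc$, and then add the positive element $1-\sum_sx_s\in J(A)$ to one of the $x_s$.)
We have
\begin{equation}\label{eq:defect}
\alpha_s(x_{s^{-1}})-(1-x_s)\in J(A)\qquad(s\in S_+).
\end{equation}
Since $A$ is $\Zs$-stable, there is a unital $\ast$-homomorphism $\varphi\colon\Zs\to F(A)$ whose range commutes with every $x_s$.
This follows from Theorem 2.2 of \cite{TW} by reindexing.

Take $\theta,f_s,v_s$ from Lemma \ref{Lem:model} with tolerance $\epsilon/2$, and put
$$e_s:=x_s\varphi(1-\theta)+\varphi(f_s)\qquad(s\in S).$$
These elements are positive, and $\sum_se_s=1$ by Lemma \ref{Lem:model} (1).
Fix $s\in S_+$.
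We compare the three elements
\begin{align*}
\alpha_s(e_{s^{-1}})&=\alpha_s(x_{s^{-1}})\,(\alpha_s\circ\varphi)(1-\theta)+(\alpha_s\circ\varphi)(f_{s^{-1}}),\\
b_s&:=(1-x_s)\,\varphi(1-\theta)+\varphi(f_{s^{-1}}),\\
1-e_s&=(1-x_s)\,\varphi(1-\theta)+\varphi(\theta-f_s).
\end{align*}
By (\ref{eq:defect}) and Lemma \ref{Lem:model} (4), Lemma \ref{Lem:conj} applies to the first two.
It gives a unitary $w_s\in F(A)$ with $w_s\alpha_s(e_{s^{-1}})w_s^\ast=b_s$.
For the last two, we use that $\varphi(v_s)$ commutes with $x_s$.
Conditions (2) and (3) of Lemma \ref{Lem:model} give
$$\|\varphi(v_s)b_s\varphi(v_s)^\ast-(1-e_s)\|\leq\|v_s\theta v_s^\ast-\theta\|+\|v_sf_{s^{-1}}v_s^\ast+f_s-\theta\|<\epsilon.$$
Therefore the unitary $u_s:=\varphi(v_s)w_s\in F(A)$ satisfies
\begin{equation}\label{eq:final}
\|e_s+u_s\alpha_s(e_{s^{-1}})u_s^\ast-1\|<\epsilon.
\end{equation}

Represent each $u_s$ by a sequence $(u_{s,n})_n$ of unitaries in $A$, and each $e_s$ by a sequence of positive contractions.
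Define $\beta^{(n)}\in\mathcal{S}(\alpha)$ by $\beta^{(n)}_s:=\Ad(u_{s,n})\circ\alpha_s$ for $s\in S_+$, and by $\beta^{(n)}_s:=\alpha_s$ for $s\in\mathcal{B}\setminus S_+$.
As $u_s$ commutes with $A$, the actions $\beta^{(n)}$ converge to $\alpha$ along $\omega$.
As the $e_s$ commute with $A$, add up to $1$, and satisfy (\ref{eq:final}), we have $\beta^{(n)}\in\mathcal{E}(S,\mathcal{F},\epsilon)$ for $\omega$-almost all $n$.
This finishes the proof.
\end{proof}

\begin{Rem}
Applied to the tracially amenable actions on simple AF-algebras in Example E of \cite{GGKNV}, the theorem gives another proof of Theorem 1.3 of \cite{SuzAF}.
\end{Rem}

\begin{Rem}\label{Rem:outer}
Under condition (1), the kernel of $\Gamma\curvearrowright T(A)$ is an amenable normal subgroup of $\Gamma$, and so it is trivial.
In particular every $\beta\in\Sb(\alpha)$ is outer.
By Theorem C of \cite{GGKNV}, the reduced crossed product of $\beta$ is simple and purely infinite.
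Theorem \ref{Thm:main} shows that it is a Kirchberg algebra for generic $\beta$.
\end{Rem}

\section{Amenable actions on classifiable \Cs-algebras}\label{Sec:class}
\subsection{Lifting actions from the Elliott invariant}
We call a \Cs-algebra \emph{classifiable} if it is separable, simple, nuclear, $\Zs$-stable, and in the UCT class.
For a unital stably finite classifiable algebra $A$, the Elliott invariant is
$$\Ell(A)=(K_0(A),[1]_0,K_1(A),T(A),\rho_A),$$
where $\rho_A\colon K_0(A)\to\Aff(T(A))$ is the pairing with traces.
The order on $K_0(A)$ need not be listed, since a nonzero class is positive exactly when its image under $\rho_A$ is strictly positive.
We use classification in the following form.
\begin{enumerate}
\item[(C1)] Every isomorphism between the Elliott invariants of two unital stably finite classifiable algebras is induced by a $\ast$-isomorphism (\cite{GLN}, \cite{EGLN}, \cite{TWW}, \cite{CETWW}; see also \cite{CGSTW}).
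\item[(C2)] Let $G_0,G_1$ be countable abelian groups, let $K$ be a non-empty metrizable Choquet simplex, and let $\rho\colon G_0\to\Aff(K)$ be a homomorphism with $\rho(u)=1$ for some $u\in G_0$.
Then $(G_0,u,G_1,K,\rho)$ is the Elliott invariant of a unital stably finite classifiable algebra (\cite{Ell}, \cite{GLN}).
\end{enumerate}

\begin{Thm}\label{Thm:lift}
Let $A$ be a unital stably finite classifiable \Cs-algebra.
An action of $\Gamma$ on $\Ell(A)$ is induced by an amenable action on $A$ if and only if it is amenable on $T(A)$.
In particular, $A$ admits an amenable action of $\Gamma$ if and only if some action of $\Gamma$ on $\Ell(A)$ is amenable on $T(A)$.
\end{Thm}
\begin{proof}
Necessity is Theorem \ref{Thm:tracial} (1).
For sufficiency, use (C1) to lift the action of each $s\in\mathcal{B}$ to an automorphism of $A$.
Since $\Gamma$ is free, this defines an action $\alpha$ on $A$.
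Theorem \ref{Thm:main} provides an amenable action in $\Sb(\alpha)$, and it induces the same action on $\Ell(A)$ as $\alpha$.
\end{proof}

\begin{Exm}\label{Exm:Bauer}
Suppose that the range of $\rho_A$ consists of constant functions.
Then every affine action on $T(A)$ extends to an action on $\Ell(A)$ which is trivial on K-theory.
Suppose also that $T(A)=\Prob(Y)$ for a compact metrizable space $Y$.
Affine actions on $\Prob(Y)$ correspond to actions on $Y$.
One is amenable if and only if the other is, as can be seen by integrating and by restricting the maps which witness amenability.
Hence $A$ admits an amenable action of $\Gamma$ if and only if $Y$ does.

For $\Gamma=\mathbb{F}_2$, this is the case when $Y$ is the Cantor set (use $\partial\mathbb{F}_2$) or the circle (use a discrete embedding of $\mathbb{F}_2$ in ${\rm PSL}_2(\mathbb{R})$).
It is not the case when $Y$ is a closed interval, since the endpoints carry an invariant measure.
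By (C2), the K-theory of $A$ in these examples can be that of $\mathbb{C}$.
So there are amenable actions of $\mathbb{F}_2$ on unital simple \Cs-algebras without non-trivial projections.
\end{Exm}

\subsection{Tracially amenable actions which are not amenable}
The word ``generic'' cannot be dropped from Theorem \ref{Thm:main}.
This is a quick consequence of the homogeneity of the pure state space, due to Kishimoto, Ozawa, and Sakai \cite{KOS}.

\begin{Prop}\label{Prop:non}
For every action $\alpha$ of $\Gamma$ on a unital separable simple \Cs-algebra $A$, the set $\Sb(\alpha)$ contains a non-amenable action.
\end{Prop}
\begin{proof}
Fix a pure state $\psi$ on $A$.
By Theorem 1.1 of \cite{KOS}, the group $\overline{\rm Inn}(A)$ acts transitively on the pure states.
For $s\in\mathcal{B}$, choose $\gamma_s\in\overline{\rm Inn}(A)$ with $\psi\circ\gamma_s=\psi\circ\alpha_s^{-1}$, and put $\beta_s:=\gamma_s\circ\alpha_s$.
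Then $\beta\in\Sb(\alpha)$, and $\psi$ is $\beta$-invariant.

Let $U$ be the unitary representation implementing $\beta$ on the GNS space $H_\psi$.
A finitely supported function $\xi\colon\Gamma\to A$ defines a vector in $\ell^2(\Gamma)\otimes H_\psi$, whose matrix coefficient for $\lambda\otimes U$ is $g\mapsto\psi(\langle\xi,\tilde\beta_g\xi\rangle)$.
If $\beta$ were amenable, then $\lambda\otimes U$ would have almost invariant vectors.
By Fell's absorption principle, $\Gamma$ would be amenable, which it is not.
\end{proof}

\begin{Rem}
Let $\alpha$ be a tracially amenable action of $\Gamma$ on a unital stably finite classifiable algebra, for example one of the actions in Example E of \cite{GGKNV}.
Then $\Sb(\alpha)$ consists of outer tracially amenable actions, and contains both amenable and non-amenable ones.
Consequently, the action on K-theory and traces does not decide whether the reduced crossed product is nuclear.
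\end{Rem}

\section{Kirchberg algebras as amalgamated free products}\label{Sec:amal}
In this section, $\Gamma=\mathbb{F}_2$ with basis $\{a,b\}$.
We use the control of K-theory in Theorem \ref{Thm:lift}, together with the Pimsner--Voiculescu sequence \cite{PV}, to extend Corollary 1.4 of \cite{SuzAF} to the whole UCT class.

\begin{Thm}\label{Thm:amal}
Let $B$ be a unital Kirchberg algebra in the UCT class.
Then there are unital inclusions $D\subset A_a$ and $D\subset A_b$ of unital stably finite classifiable \Cs-algebras such that $B$ is isomorphic to the full amalgamated free product $A_a\ast_DA_b$.
\end{Thm}

The decomposition in \cite{SuzAF} comes from a crossed product $D\rtimes\Gamma$ with $D$ unital.
This cannot give every $B$.
Indeed, $[1]_0$ has infinite order in $K_0(D)$, so the Pimsner--Voiculescu sequence shows that $K_1(D\rtimes\Gamma)$ has rank at least two.
In particular no Cuntz algebra arises in this way.
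We therefore take a corner in the crossed product of a stable algebra, on which each generator preserves one trace and scales another.

Put $R:=\mathbb{Z}\Gamma$.
For a left $R$-module $G$, define
$$\partial_G\colon G\oplus G\to G,\qquad\partial_G(x,y):=(1-a)x+(1-b)y.$$
Let $L$ be an abelian group.
For $G=R\otimes_{\mathbb{Z}}L$, this is the boundary map of the Cayley tree with coefficients in $L$.
It is injective, and the augmentation identifies its cokernel with $L$.
We make $\mathbb{R}^2$ an $R$-module by
$$a(t_1,t_2):=(t_1,2t_2),\qquad b(t_1,t_2):=(2t_1,t_2).$$

\begin{Lem}\label{Lem:module}
There are a countable $R$-module $M$, an element $m\in M$, and an $R$-linear map $\rho\colon M\to\mathbb{R}^2$ such that $\partial_M$ is bijective, $\rho(m)=(1,1)$, and $gm\neq m$ for all $g\in\Gamma\setminus\{1\}$.
\end{Lem}
\begin{proof}
For $n\geq0$, let $M_n$ be the free $R$-module with basis $(m_w)_{w\in\{0,1\}^n}$.
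Define $R$-linear maps $M_n\to M_{n+1}$ by
$$m_w\mapsto(1-a)m_{w0}+(1-b)m_{w1}.$$
They are injective, because right multiplication by $1-a$ is injective on $R$.
Let $M$ be the inductive limit and put $m:=m_\emptyset$.
Then $m$ has trivial stabilizer.
Each $\partial_{M_n}$ is injective, and the connecting maps induce zero on the cokernels.
Hence $\partial_M$ is bijective.
Finally, $(1-a)+(1-b)$ acts on $\mathbb{R}^2$ as $-1$.
So the $R$-linear maps $M_n\to\mathbb{R}^2$ given by $m_w\mapsto(-1)^n(1,1)$ are compatible, and they define $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:amal}]
With $M,m,\rho$ as in Lemma \ref{Lem:module}, put
$$G_0:=M\oplus(R\otimes K_0(B)),\qquad G_1:=R\otimes K_1(B),\qquad u:=(m,1\otimes[1_B]_0).$$
Extend $\rho$ to $G_0$ by zero on the second summand.
For $i=0,1$, the map $\partial_{G_i}$ is injective with cokernel $K_i(B)$.
In the cokernel, $u$ becomes $[1_B]_0$ and $m$ becomes $0$.

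By (C2), there is a unital classifiable algebra $C_0$ with $K_i(C_0)=G_i$ and $[1]_0=u$, which has exactly two extreme tracial states $\tau_1,\tau_2$, and whose pairing with them is $\rho$.
Put $C:=C_0\otimes\mathbb{K}$, and extend $\tau_1,\tau_2$ to $C$.
Let $s\in\{a,b\}$.
Since $\rho(su)$ is strictly positive, $su$ is the class of a projection $q_s\in C$.
The extreme tracial states of $q_sCq_s$ are $\tau_j/\tau_j(q_s)$ for $j=1,2$.
As $s$ acts diagonally on $\mathbb{R}^2$, we have
$$\tau_j(sx)/\tau_j(q_s)=\tau_j(x)\qquad(x\in G_0).$$
Thus multiplication by $s$ on $G_0$ and $G_1$ is part of an isomorphism from $\Ell(C_0)$ to $\Ell(q_sCq_s)$.
We lift it by (C1) and stabilize, using Brown's theorem \cite{Bro}.
This gives $\gamma_s\in\Aut(C)$ which acts as $s$ on K-theory and satisfies $\tau_j\circ\gamma_s=\tau_j(q_s)\tau_j$.
We obtain an action $\gamma\colon\Gamma\curvearrowright C$ with
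\begin{equation}\label{eq:traces}
\tau_1\circ\gamma_a=\tau_1,\qquad\tau_2\circ\gamma_b=\tau_2.
\end{equation}

By (C2) and Example \ref{Exm:Bauer}, there is an amenable action $\alpha$ of $\Gamma$ on a unital classifiable algebra $A$ with
$$(K_0(A),[1]_0,K_1(A))=(\mathbb{Z},1,0),\qquad T(A)=\Prob(\partial\Gamma).$$
Put
$$D:=A\otimes C_0\otimes\Zs,\qquad\tilde D:=A\otimes C\otimes\Zs\cong D\otimes\mathbb{K},\qquad\delta:=\alpha\otimes\gamma\otimes\id_\Zs,$$
and let $p:=1_D\otimes e_{11}\in\tilde D$.
By the K\"unneth formula, $K_i(\tilde D)\cong G_i$ as $R$-modules, and $[p]_0=u$.
The center of $A^{\ast\ast}$ maps unitally and equivariantly into the center of $\tilde D^{\ast\ast}$, so $\delta$ is amenable in the sense of \cite{AD}.
Hence its full and reduced crossed products coincide and are nuclear.
Write $Q:=\tilde D\rtimes_\delta\Gamma$.

We claim that $pQp\cong B$.
Every $g\neq1$ moves $m\in K_0(\tilde D)$, so $\delta$ is outer.
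Therefore $Q$ is simple by Kishimoto's theorem \cite{Kis}.
It is in the UCT class, because $\tilde D$ is and $\Gamma$ is torsion-free with the Haagerup property (\cite{HK}, \cite{MN}).
The Pimsner--Voiculescu sequence gives exact sequences
$$0\to\coker(\partial_{G_i})\to K_i(Q)\to\ker(\partial_{G_{1-i}})\to0\qquad(i=0,1).$$
So $K_i(Q)\cong K_i(B)$, with $[p]_0$ corresponding to $[1_B]_0$.
Since $\rho(m)=(1,1)$, the class $m$ is represented by a nonzero projection in $\tilde D$.
This projection has class zero in $K_0(Q)$, so $Q$ is not stably finite.
Moreover $Q$ has $\Zs$ as a tensor factor.
Hence $Q$ is purely infinite, by Theorem 4.1.10 of \cite{Ror}.
The Kirchberg--Phillips theorem \cite{Phi} now proves the claim.

For $s\in\{a,b\}$, put $Q_s:=\tilde D\rtimes_{\delta_s}\mathbb{Z}$ and $A_s:=pQ_sp$.
Then $A_s$ contains $D=p\tilde Dp$ unitally.
It is separable, nuclear, $\Zs$-stable, and in the UCT class, and it is simple by \cite{Kis}.
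Choose an $\alpha_a$-invariant tracial state $\sigma$ on $A$, which exists by the Markov--Kakutani theorem.
By (\ref{eq:traces}), the trace $\sigma\otimes\tau_1\otimes\tau_\Zs$ on $\tilde D$ is $\delta_a$-invariant, and its value at $p$ is $1$.
Composing it with the conditional expectation, we get a tracial state on $A_a$.
The same argument with $\tau_2$ applies to $A_b$.
Thus $D$, $A_a$, and $A_b$ are unital stably finite classifiable algebras.

Since $Q$ is the full crossed product, its universal property gives $Q=Q_a\ast_{\tilde D}Q_b$.
The matrix units $1_D\otimes e_{ij}$ identify $Q_s$ with $A_s\otimes\mathbb{K}$, compatibly with the identification of $\tilde D$ with $D\otimes\mathbb{K}$.
A pair of non-degenerate representations of $A_a\otimes\mathbb{K}$ and $A_b\otimes\mathbb{K}$ which agree on $D\otimes\mathbb{K}$ is the amplification of a pair of unital representations of $A_a$ and $A_b$ which agree on $D$.
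Hence $Q\cong(A_a\ast_DA_b)\otimes\mathbb{K}$, with $p$ corresponding to $1\otimes e_{11}$.
We conclude that $B\cong pQp\cong A_a\ast_DA_b$.
\end{proof}

\end{document}
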